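# Completing the Bridge: Global Traversable Wormholes and the Bohmian Potential in Fourth-Order Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been proposed that curvature-squared terms at the throat of a traversable wormhole reproduce the Bohmian quantum potential of an Einstein-Rosen bridge. That proposal rests on a local series and a truncated Hamiltonian constraint. We give a global and exact treatment. Fourth-order gravity, with spin-two mass $m_2$, is proved to contain geodesically complete traversable wormholes with two asymptotically flat ends of positive mass. They exist in vacuum and for every Maxwell charge with $m_2|Q|<1$, and include a continuum of asymmetric solutions. For a suitable charge, the full higher-derivative term in the constraint equals the quantum potential at the throat, at finite coupling and with the strength fixed by the Hawking rate. In the tachyon-free theory every such throat obeys $m_2r_0<\sqrt2$, so the couplings cannot be sent to zero at fixed radius.

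## I. Motivation and Introduction

In Bohm's interpretation of quantum mechanics [1], distant correlations are carried by a quantum potential. In the ER=EPR conjecture [2], they are carried by Einstein-Rosen bridges. Duane [3] suggested that the two pictures meet in classical fourth-order gravity, where a bridge can be traversable. He argued that the quadratic curvature terms at a throat of radius $r_0$ imitate the quantum potential $-k^2/2r_0^2$ of an evaporating black hole, when the two couplings tend to zero in a fixed ratio.

A series about the throat does not show that the bridge joins two flat regions. The theory has an exponentially growing mode, which must be absent on both sides. Existing evidence on this point is numerical. Lü *et al.* [4] found a reflection-symmetric vacuum wormhole that appears to be asymptotically flat at one tuned radius. Bonanno *et al.* [5] found asymmetric wormholes with one flat end and one singular end, leaving aside a small region of microscopic throats. Charged throats occur among the local series of Pravda *et al.* [6]. Goldstein and Jejjala [7] recently gave a computer-assisted existence proof for a non-Schwarzschild black hole. We know of no earlier existence proof for a wormhole with two flat ends in this theory.

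We use units $\hbar=c=G=1$ and the action

$$
I=\int d^4x\sqrt{-g}\,\big[\gamma R-\alpha C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}+\beta R^2-\gamma F_{\mu\nu}F^{\mu\nu}\big], \tag{1}
$$

with $\gamma=1/16\pi$, $\alpha>0$ and $m_2^2=\gamma/2\alpha$. The Maxwell field is radial and source-free, with electric or magnetic charge $Q$. There are three results.

**Theorem 1 (existence).** *Let $\beta$ be arbitrary and $m_2|Q|<1$, with $Q=0$ allowed. For every sufficiently small value $\varepsilon\ge0$ of the throat asymmetry, defined in Sec. III A, there is an analytic, static, spherically symmetric solution on $\mathbb R^2\times S^2$. It is geodesically complete, with no horizon and exactly one throat. In each end, after a rescaling of time,*

$$
-g_{tt}=1-\frac{2M}{r}+O(r^{-2}),\qquad g^{rr}=1-\frac{2M}{r}+O(r^{-2}),\qquad M>0, \tag{2}
$$

*and the curvature is $O(r^{-3})$. The solution is reflection symmetric exactly when $\varepsilon=0$.*

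**Theorem 2 (size).** *Let $\beta\ge0$. Consider any smooth, static, spherically symmetric, horizonless solution with two ends, in each of which $r\to\infty$ and the curvature is $o(r^{-2})$. Every throat (local minimum of $r$) has $m_2r_0<\sqrt2$. If the solution is symmetric about a throat, then also $m_2|Q|<\sqrt2$.*

**Theorem 3 (quantum potential).** *Let $k^2\le\gamma/192$, which includes the Hawking value $k^2=\gamma/240$. For every $\alpha>0$ and every $\beta$ there is a charged symmetric wormhole, with the geometric properties in Theorem 1, for which the full higher-derivative term in the Hamiltonian constraint equals $-k^2/2r_0^2$ at the throat. For one positive ratio $\alpha/\beta$, independent of $\alpha$, the truncated matching condition of Ref. [3] holds exactly as well.*

Here $r$ is the areal radius, and curvature components refer to the static orthonormal frame. The next section recalls the quantum potential and the field equations. Section III gives the proofs, which use no numerical integration. The last section considers what follows for the Bohmian proposal.

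## II. Background

### A. The quantum potential and the constraint

From Tomimatsu's solution of the Wheeler-DeWitt equation near an apparent horizon [8], de Barros *et al.* [9] obtained the quantum potential $-k^2/2r_0^2$. Comparison with the Hawking rate gives $k^2=1/3840\pi=\gamma/240$ [3]. We adopt this potential, in the normalization of Ref. [3], as the quantity to be reproduced.

On a static slice, the normal-normal field equation of (1) is

$$
-\gamma\,{}^{(3)}\!R+V+\rho=0,\qquad \rho=2\gamma Q^2/r^4, \tag{3}
$$

where $V$ collects all terms proportional to $\alpha$ or $\beta$. The Bohmian constraint of general relativity has the same form, with the quantum potential in place of $V$. The matching condition is therefore $V=-k^2/2r_0^2$ at the throat.

In Ref. [3] this condition was imposed on

$$
V_{\rm tr}=2\alpha\,{}^{(3)}\!R_{ab}{}^{(3)}\!R^{ab}-\big(\beta+\tfrac23\alpha\big)\big({}^{(3)}\!R\big)^2 . \tag{4}
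$$

This expression omits spatial derivatives of the lapse and curvature, which survive in a static geometry. We treat both $V$ and $V_{\rm tr}$.

### B. Static fourth-order gravity

The trace of the field equations is $6\beta\Box R=\gamma R$ [4]. If $R\equiv0$, the variation of the $R^2$ term vanishes. Every solution with $\beta=0$ is therefore a solution for all $\beta$.

We use the conformal form of the metric due to Podolský *et al.* [10], which was extended to charged solutions in Ref. [6]:

$$
ds^2=\ell^2\phi(x)^2\Big[-H\,dt^2+\frac{dx^2}{H}+d\Omega^2\Big],\qquad \ell^2=\frac{2\alpha}{3\gamma}=\frac1{3m_2^2}. \tag{5}
$$

Put

$$
W=2-H'',\qquad S=\phi^2-W,\qquad q=Q/\ell .
$$

Then $r=\ell\phi$ and $C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}=W^2/3r^4$. For $\beta=0$ and magnetic charge, the reduced Lagrangian is proportional to $W\phi^2+6H\phi'^2-\frac12W^2-2q^2$. Electric charge gives the same stress tensor. The field equations are

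$$
H''=2-W,\qquad (H\phi')'=\tfrac16W\phi,\qquad S''=6\phi'^2, \tag{6}
$$

together with the constraint from reparametrizations of $x$,

$$
q^2=S+\tfrac14W^2-\tfrac12H'S'-3H\phi'^2 . \tag{7}
$$

The right side of (7) is conserved by (6). The middle equation of (6) says that $R=0$.

## III. Global wormholes and their quantum potential

We shoot outward from the throat. There are two open and disjoint ways for a solution to fail, and we show that every solution avoiding both is asymptotically flat. Topological shooting of this kind is familiar from the Einstein-Yang-Mills equations [11].

### A. Identities and throat data

Define

$$
P=H\phi',\qquad D=-\tfrac12H',\qquad N=\sqrt H\,\phi,\qquad K=NN'=\phi(P-D\phi),
$$

$$
f=P^2/N^2=g^{rr},\qquad J=K+HW'+DW=3\phi P-HS'-DS .
$$

The lapse is $\ell N$. Differentiation using (6) and (7) gives

$$
J'=q^2+\tfrac14W^2, \tag{8}
$$

$$
HW''=\tfrac13W\phi^2-4K\phi'/\phi, \tag{9}
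$$

$$
(D^2-H)'=DW,\qquad (K/\phi^2)'=1-\tfrac13W-f . \tag{10}
$$

Multiplied by $H$, the constraint reads

$$
Hq^2=N^2-HW+\tfrac14HW^2+2D\phi P-DHW'-3P^2 . \tag{11}
$$

Where $\phi'>0$ we may regard $W$ as a function of $\phi$. For any function $c(\phi)$ we have $H^2(\phi''-c\phi'^2)=\frac16HW\phi-H'P-cP^2$, and hence

$$
\big[H^2(\phi''-c\phi'^2)\big]'=\frac P6\Big[\phi W_\phi+(7-2c\phi)W-12-6c_\phi H\phi'^2\Big]. \tag{12}
$$

We place the throat at $x=0$ and rescale $x$ and $t$ so that

$$
H(0)=1,\qquad \phi(0)=\phi_0>0,\qquad \phi'(0)=0,\qquad W(0)=s>0 .
$$

The remaining data are $H'(0)$ and $W'(0)$. We consider only data for which (7) gives $q^2\ge0$.

The *asymmetry* is $\varepsilon=[H'(0)^2+W'(0)^2]^{1/2}$. It is a geometric invariant, since at the throat $H'=2r\,d\ln N/dl$ and $W'=r\,dW/dl$, where $l$ is proper distance. Symmetric data, with $\varepsilon=0$, give even solutions and satisfy

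$$
q^2=\phi_0^2-s+\tfrac14s^2 . \tag{13}
$$

Let $[0,x_*)$ be the maximal interval on which the solution exists with $H>0$. For $x>0$ we have $P>0$ and $\phi'>0$, up to and including the first zero of $W$.

Call the data *admissible* if there is an $x_0>0$ such that $W>0$ on $[0,x_0]$, $J(x_0)>0$ and $S'(x_0)>0$. This is an open condition. Symmetric data have $J(0)=S'(0)=0$, so they are admissible by (6) and (8). We divide admissible data into three classes:

- $\mathcal Z$: the function $W$ has a zero in $(0,x_*)$.
- $\mathcal D$: at some point $D>\sqrt H$, with $W>0$ up to and including that point.
- $\mathcal F$: neither occurs.

**Lemma 1.** *The classes $\mathcal Z$ and $\mathcal D$ are open and disjoint.*

*Proof.* The class $\mathcal D$ is open by continuous dependence on the data.

At the first zero of $W$ we have $W'\le0$, and $J>0$ by (8). Hence $K=J-HW'>0$, and (9) gives $W''<0$. If $W'$ vanished there, $W$ would be negative just before its first zero. The zero is therefore simple, and $\mathcal Z$ is open.

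Suppose the data also lie in $\mathcal D$. By (10), the inequality $D>\sqrt H$ persists up to the first zero of $W$. There $-HW'=K-J<\phi P-D\phi^2$, so (11) gives

$$
Hq^2<(H-D^2)\phi^2-3PK/\phi<0 .
$$

This contradicts $q^2\ge0$. ∎

### B. The remaining solutions are asymptotically flat

**Lemma 2.** *For admissible data not in $\mathcal Z$, the endpoint $x_*$ is finite and $H\to0$ there.*

*Proof.* Fix $X\in(x_0,x_*)$ and put $\tau=X-x$. By (6),

$$
\Lambda\equiv\tau^2(6\phi^2-3S-\tau S'),\qquad \Lambda'=-6\tau\big[(\tau\phi'-\phi)^2+W\big]\le0 \tag{14}
$$

on $[0,X]$. Since $\Lambda(X)=0$, we have $\Lambda\ge0$. Thus $(X-x_0)S'(x_0)\le6\phi(x_0)^2-3S(x_0)$, which bounds $X$. So $x_*<\infty$.

The function $H-x^2$ is concave and bounded below, so $H$ has a finite limit. Suppose the limit is positive, so that $H\ge H_0>0$ throughout. Integrating $H''=2-W$ twice shows that $\int_0^{x_*}(x_*-x)W\,dx<\infty$. Also

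$$
\phi(X)\le\phi_0+\frac1{6H_0}\int_0^X(x_*-x)W\phi\,dx .
$$

Gronwall's inequality bounds $\phi$. The convex function $S$ is bounded below, so $0<W=\phi^2-S$ is bounded. By (6) all first derivatives are then bounded, and the solution extends past $x_*$. This contradicts maximality. ∎

**Lemma 3.** *For data in $\mathcal F$, the limit $x\to x_*$ is an end of the form (2), with $W=O(1/r)$ and curvature $O(r^{-3})$.*

*Proof.* From now on $\tau=x_*-x$.

*Behavior of $H$.* The inequality $D\le\sqrt H$ means $(\sqrt H)'\ge-1$, so $H\le\tau^2$. Since $H'-2x$ is monotone, $H'$ has a limit. That limit is nonnegative because $H'\ge-2\sqrt H$. It is nonpositive because $H>0$ tends to zero. Therefore

$$
H=\tau^2-\int_x^{x_*}(x'-x)W\,dx',\qquad D=\tau-\frac12\int_x^{x_*}W\,dx' . \tag{15}
$$

*Growth of $\phi$.* Letting $X\to x_*$ in (14) gives $0\le\Lambda\le\Lambda(0)$ and $\int\tau[(\tau\phi)']^2dx<\infty$. By the Cauchy-Schwarz inequality, $\tau\phi=O(|\ln\tau|^{1/2})$. Since $S$ is bounded below and $S<\phi^2$, it follows that $\tau^3S\to0$. Integrating

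$$
(\tau^3S)'=6\tau^2W-\Lambda\ge-\Lambda(0)
$$

from $x$ to $x_*$ yields $S\le\Lambda(0)/\tau^2$.

Because $H>0$, Eq. (15) shows that $W<8$ somewhere in $[x,x+\tau/2]$. As $\phi$ is increasing, $\phi(x)^2\le4\Lambda(0)/\tau^2+8$. On the other hand, $P$ is increasing and $\phi'\ge P/\tau^2$, so $\phi(x+\tau/2)\ge P(x)/\tau$. Hence $P$ has a finite limit $P_*>0$, and near $x_*$ the product $\tau\phi$ lies between positive constants.

Now $P'=W\phi/6$ implies

$$
\int^{x_*}\frac W\tau\,dx<\infty . \tag{16}
$$

By (15), $H/\tau^2\to1$ and $D/\tau\to1$. Integrating $\phi'=P/H$ then shows that $\tau\phi$, $D\phi$ and $N$ all tend to $P_*$.

*Decay of $W$.* Equation (9) can be written

$$
W''=\frac{\phi^2}{3H}(W-h),\qquad h=\frac{12P(P-D\phi)}{N^2}=\frac{12PK}{N^2\phi}. \tag{17}
$$

Here $h\to0$ and $\phi^2/H=O(\tau^{-4})$. By (16), $\liminf W=0$. At a local maximum of $W$, Eq. (17) requires $W\le h$. Together these facts give $W\to0$, and so $W''=o(\tau^{-4})$.

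Taylor's theorem on $[x,x+\tau^2]$ gives

$$
|W'(x)|\le2\tau^{-2}\sup|W|+\tau^2\sup|W''| , \tag{18}
$$

so $HW'\to0$. By (8), $J=J_*+O(\tau)$ with $0<J_*<\infty$. Hence $K=J-HW'-DW\to J_*$, and $h=O(\tau)$.

Choose $x_1$ and $C$ so that $h\le C\tau$ on $[x_1,x_*)$ and $W\le C\tau$ at $x_1$. The function $W-C\tau$ tends to zero, and by (17) it has no positive interior maximum. Thus $W=O(\tau)$. Equations (17) and (18) now give $W'=O(1/\tau)$, and so $K=J_*+O(\tau)$.

*The metric.* From $(N^2)'=2K$ we get $N^2=P_*^2-2J_*\tau+O(\tau^2)$. By (15), $H=\tau^2[1+O(\tau)]$, so $\tau=P_*/\phi+O(\phi^{-2})$. Also $P=P_*+O(\tau)$. Substituting $D\phi=P-K/\phi$ in (11) gives

$$
N^2-P^2=2PK/\phi+O(\tau^2).
$$

These expansions are (2), with

$$
M=\ell J_*/P_*>0 .
$$

Finally, with subscripts denoting proper-distance derivatives,

$$
r_l=\frac PN,\qquad N_l=\frac{K}{\ell\phi^2},\qquad r_{ll}=\frac W{6r}-\frac{r_lN_l}{N}. \tag{19}
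$$

The curvature components $(1-r_l^2)/r^2$, $r_{ll}/r$ and $r_lN_l/rN$ are therefore $O(r^{-3})$. The remaining component $N_{ll}/N$ has the same decay because $R=0$. ∎

### C. Both kinds of failure occur

**Lemma 4.** *Symmetric data with $s\ge3$ have $W\ge3$ throughout, and lie in $\mathcal D$.*

*Proof.* Initially $K=W'=0$ and $W''>0$. While $W\ge3$, Eq. (10) gives $K\le0$, and then (9) gives $W''>0$. So $W$ increases throughout. This excludes $\mathcal Z$, and Lemma 3 excludes $\mathcal F$. ∎

**Lemma 5.** *Symmetric data with $s\le1/8$ and $\phi_0^2\le3$ lie in $\mathcal Z$.*

*Proof.* Suppose $W>0$ throughout. We show that $W<2$ throughout. Then $H\ge1$, contrary to Lemma 2. All decimals below are exact.

Write $\phi=\phi_0(1+y)$, $S=S(0)+\phi_0^2\Sigma$ and $\mu=d\Sigma/dy$. Then

$$
W=s+\phi_0^2(2y+y^2-\Sigma),\qquad \mu=\frac6{y'}\int_0^xy'^2dx\ge0,\qquad \mu_y=6-\mu\frac{y''}{y'^2}. \tag{20}
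$$

Given a lower bound $\mu\ge\bar\mu$ on $[0,y]$ and a constant $b\ge0$, define

$$
U=\tfrac1{24}+\int_0^y(2+2y-\bar\mu)\,dy,\qquad a=7-2b(1+y),\qquad \Pi=aU+(1+y)U_y .
$$

We have $W\le\frac18+\phi_0^2(U-\frac1{24})$ and $W_y\le\phi_0^2U_y$. Since $\phi_0^2\le3$, there are two consequences:

(i) If $U<2/3$, then $W<2$.

(ii) If $a>0$ and $\Pi<4$, then $aW+(1+y)W_y<12$. By (12) with $c=b/\phi_0$, the quantity $H^2(y''-by'^2)$ then has negative derivative, so the inequality $y''\le by'^2$ persists.

We follow the solution through four stages. If it never leaves one of them, the bound $W<2$ for that stage finishes the proof.

*First stage.* Initially $y''=s/6>0$. While $y''\ge0$ and $y\le0.04$, we have $W\le\frac18+6.12y<0.37$, and hence $H'\ge1.63x$. Equation (6) gives $H'y'\le W(1+y)/6$. Together with convexity, this implies

$$
y\le xy'\le\frac{1.04}{9.78}\,W<\frac1{75}+\frac23y .
$$

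Thus $y<0.04$ up to and including the first zero of $y''$. On this interval the Cauchy-Schwarz and arithmetic-geometric mean inequalities give

$$
\mu\ge\frac{6y^2}{xy'}\ge8y-\frac83xy'\ge6y-0.04 .
$$

*Second stage.* From the first zero of $y''$ to $y=0.18$, take $b=0$. While $y''\le0$, Eq. (20) preserves the lower bound $\bar\mu=6y-0.04$. On this range,

$$
U=\tfrac1{24}+2.04y-2y^2<0.345,\qquad \Pi=\tfrac7{24}+2.04+12.32y-18y^2<3.97 .
$$

By (i) and (ii), $W<2$ and $y''\le0$ throughout the stage.

*Third stage.* For $z=y-0.18\in[0,0.52]$, take $b=0.6$ and $\bar\mu=1.04+5.36z-1.5z^2$. While $y''\le0.6y'^2$ we have $\mu_y+0.6\mu\ge6$, whereas

$$
\bar\mu_y+0.6\bar\mu=5.984+0.216z-0.9z^2<6 .
$$

So $\mu\ge\bar\mu$. Here $a=5.584-1.2z>0$ and $U_y=1.32-3.36z+1.5z^2$. Using $z^3\le0.52z^2$, we find

$$
U\le0.345+1.32z-1.68z^2+0.5z^3\le0.345+1.32z-1.42z^2<\tfrac23,
$$

$$
\Pi\le3.49+4.32z-12.55z^2+6.31z^3\le3.49+4.32z-9.26z^2<4 .
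$$

Again the bounds persist, and $W<2$. At $z=0.52$ we have $U_y=-0.0216$, so $W'<0$. There also $\Sigma\ge2y+y^2-U+\frac1{24}>1$.

*Fourth stage.* Beyond this point $\Sigma>1$, so $S>2\phi_0^2-s\ge2q^2$ by (13). Suppose $W'$ returns to zero for a first time. At that point $W<2$, $H'>0$ and $W''\ge0$, and (7) reads

$$
H'\phi\phi'+3H\phi'^2=S+\tfrac14W^2-q^2 .
$$

Therefore

$$
HW''=\tfrac13W\phi^2-2H'\phi\phi'-4H\phi'^2\le-\tfrac43\big[S(1-\tfrac14W)-q^2\big]<0 ,
$$

a contradiction. So $W$ continues to decrease and stays below $2$. ∎

### D. Existence of the wormholes

*Proof of Theorem 1.* The condition $m_2|Q|<1$ is $q^2<3$. Choose $s_0\in(0,\frac18]$ with $q^2+s_0\le3$. Consider the symmetric data

$$
\phi_0^2=q^2+s-\tfrac14s^2,\qquad s_0\le s\le3 .
$$

This arc starts in $\mathcal Z$ by Lemma 5 and ends in $\mathcal D$ by Lemma 4. By Lemma 1 and connectedness, it meets $\mathcal F$. The corresponding solution is even, so by Lemma 3 both of its ends are flat.

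For $\varepsilon>0$, consider the cylinder of data

$$
H'(0)=\varepsilon\cos\vartheta,\qquad W'(0)=\varepsilon\sin\vartheta,\qquad \phi_0^2=q^2+s-\tfrac14s^2-\tfrac12\varepsilon^2\cos\vartheta\sin\vartheta,
$$

with $s\in[s_0,3]$. These data satisfy (7). For small $\varepsilon$, openness and compactness show that they are all admissible, that the circle $s=s_0$ lies in $\mathcal Z$, and that the circle $s=3$ lies in $\mathcal D$.

The reflection $x\to-x$ acts on the data as $\vartheta\to\vartheta+\pi$. We need a point that lies in $\mathcal F$ together with its reflection, and we find one by an argument of Borsuk-Ulam type.

On the cylinder let $\chi$ be the distance to the complement of $\mathcal Z$ minus the distance to the complement of $\mathcal D$. It is continuous, positive on $\mathcal Z$, negative on $\mathcal D$, and zero exactly on $\mathcal F$. Put

$$
\tilde\chi(s,\vartheta)=\chi(s,\vartheta+\pi),\qquad \zeta=(\chi+\tilde\chi)+i(\chi-\tilde\chi).
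$$

Suppose $\zeta$ never vanishes. On the rectangle $[s_0,3]\times[0,\pi]$ it then has a continuous argument $\Theta$, with $|\Theta|<\pi/2$ along $s=s_0$. Since $\zeta(s,\pi)=\overline{\zeta(s,0)}$, the sum $\Theta(s,0)+\Theta(s,\pi)$ is a continuous integer multiple of $2\pi$. It vanishes at $s=s_0$, and therefore at $s=3$. So $\Theta(3,\vartheta)=0$ for some $\vartheta$, although $\operatorname{Re}\zeta<0$ on that side.

This contradiction shows that $\chi$ and $\tilde\chi$ have a common zero. Both ends of that solution are flat.

In all these solutions $H>0$, and $\phi$ increases strictly away from $x=0$. They are analytic because (6) is an analytic system where $H>0$. Proper distance ranges over the whole real line, and $N$ lies between positive constants. Conservation of energy and angular momentum then bounds $\dot t$, $\dot l$ and the angular velocity along every geodesic. The spacetime is therefore geodesically complete, and radial light rays pass from one end to the other. ∎

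### E. A bound on the throat

*Proof of Theorem 2.* For $\beta>0$, the trace equation forbids a positive maximum or a negative minimum of $R$. Since $R\to0$ in both ends, $R\equiv0$. This is the standard argument of Refs. [4,12], and for $\beta=0$ the conclusion is immediate. So (6) and (7) apply, and $W\to0$ in both ends.

At a throat, $s=6\phi''(0)/\phi_0\ge0$. Orient $x$ so that $W'(0)\ge0$. If $s=W'(0)=0$, uniqueness for (6) makes $\phi$ constant, which is excluded. Otherwise $W$, $\phi'$ and $W''$ are positive for small $x>0$. For $W''$ this follows from (9), noting that $\phi'=O(x^2)$ when $s=0$.

By (6), $W''=2\phi^3(\phi'/\phi^2)'$. As long as $W''>0$, integration gives $W'\ge2\phi_0^3\phi'/\phi^2$. Hence

$$
\phi W_\phi\ge\frac{2\phi_0^3}{\phi},\qquad W\ge s+2\phi_0^2\Big(1-\frac{\phi_0}{\phi}\Big).
$$

Equation (12) with $c=2/\phi$ becomes

$$
\Big(\frac{H^2W''}{2\phi}\Big)'=\frac P6\big[\phi W_\phi+3W-12+12f\big]>\frac P6\big[2\phi_0^2+3s-12\big].
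$$

If the last bracket were nonnegative, $W''$ could never return to zero. Then $W$ would be positive and increasing, contradicting $W\to0$. Therefore

$$
\phi_0^2+\tfrac32s<6 . \tag{21}
$$

In particular $m_2^2r_0^2=\phi_0^2/3<2$. Equation (21) also gives $s<4$, so for a symmetric throat (13) yields $q^2\le\phi_0^2<6$. ∎

### F. Exact equivalent of the quantum potential

*Proof of Theorem 3.* By (19), $r_l=0$ and $rr_{ll}=s/6$ at the throat. The spatial Ricci tensor there has radial eigenvalue $-s/3r_0^2$ and two tangential eigenvalues $(1-s/6)/r_0^2$. Equations (3) and (4) become

$$
V=\frac{2\gamma}{r_0^2}\Big(1-\frac s3-\frac{q^2}{\phi_0^2}\Big),\qquad
V_{\rm tr}=\frac{\alpha(6+s)^2-12\beta(3-s)^2}{27\,r_0^4}. \tag{22}
$$

Put $\kappa=k^2/4\gamma\le1/768$. We now shoot along a curve of symmetric data on which the matching holds identically:

$$
\phi_0^2=\frac{3s(4-s)}{4(s-3\kappa)},\qquad \frac18\le s\le3 . \tag{23}
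$$

On this curve, (13) gives $q^2=\phi_0^2(1-s/3+\kappa)\ge0$. So by (22),

$$
V=-\frac{2\gamma\kappa}{r_0^2}=-\frac{k^2}{2r_0^2}.
$$

At $s=1/8$ we have $\phi_0^2=93/(32-768\kappa)\le3$, and the data lie in $\mathcal Z$ by Lemma 5. At $s=3$ they lie in $\mathcal D$ by Lemma 4. Some $s\in(\frac18,3)$ therefore gives data in $\mathcal F$, with $q\ne0$. This is the required wormhole. Its dimensionless profile does not depend on $\alpha$ or $\beta$.

Finally, $r_0^2=2\alpha\phi_0^2/3\gamma$, so the condition $V_{\rm tr}=-k^2/2r_0^2$ is equivalent to

$$
\frac\alpha\beta=\frac{12(3-s)^2}{(6+s)^2+36\kappa\phi_0^2}. \tag{24}
$$

This ratio is positive because $s<3$, and it is independent of $\alpha$. ∎

## IV. Discussion and Conclusions

### A. The fixed ratio and the singular limit

The central idea of Ref. [3] holds in an exact form. There is a complete traversable bridge whose higher-derivative terms supply the quantum potential at the throat. No limit of the couplings is needed, and the only matter is a Maxwell field. When the full constraint is used, the ratio $\alpha/\beta$ is unrestricted.

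Three features of the original proposal do not survive the requirement of two flat ends. First, Theorem 2 forces $r_0\to0$ as $\alpha\to0$. The law $-k^2/2r_0^2$ can be realized at any prescribed radius by choosing $\alpha$, but not at all radii in one theory.

Second, a symmetric vacuum throat gives the wrong sign. Lemma 4 requires $s<3$, and (22) then gives $V>0$ when $q=0$.

Third, the ratios $\alpha/\beta\approx3.009$ and $11.962$ obtained in Ref. [3] are excluded for symmetric throats. For $0\le s<3$ and $\alpha>3\beta>0$, Eq. (22) gives $V_{\rm tr}>0$.

### B. The scale of the bridges

A geometric account of entanglement needs a reason why its traversable bridges are microscopic. For static spherical solutions of (1), Theorem 2 gives a classical one: $r_0<8\sqrt{\pi\alpha}$ Planck lengths, whatever the charge or asymmetry. The same bound shows that the large throats of Ref. [5] cannot have a second flat end. By Theorem 1, some small asymmetric throats do have one.

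### C. Open questions

We have not proved uniqueness or stability. For symmetric wormholes, the charge range $1\le m_2|Q|<\sqrt2$ is undecided. The solutions lie at the scale $1/m_2$, so they describe the classical theory (1) and would be sensitive to further curvature terms.

The equivalence in Theorem 3 concerns the value of one term in the constraint at the throat, with a Maxwell field in place of the scalar field of Refs. [8,9]. It does not derive Bohmian dynamics or Bell correlations. Those questions require time-dependent solutions, for which the bridges constructed here provide complete and nonsingular backgrounds.
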